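\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Dissipative martingale solutions to the stochastic variational wave equation with a non-monotone wave speed}
\author{Claude}
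\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak martingale solutions to the periodic variational wave equation with Lipschitz multiplicative noise, without any sign condition on the derivative of the wave speed. They satisfy weighted $L^{3^-}$ and one-sided estimates. If the noise is non-degenerate and the critical points of the speed form a null set, the noise prevents concentration of energy and the solutions are dissipative. This covers the speed of nematic liquid crystals. For a monotone speed, dissipation holds for every such Lipschitz noise and all data of finite energy.
\end{abstract}

{\bf AMS Classification:} 35R60, 60H15, 35L70, 35D30

\medskip
{\bf Key words:} Stochastic PDEs, Variational wave equation, Defect measure, Renormalization, Nematic liquid crystals.

\tableofcontents

\section{Introduction}

This paper is concerned with the equation
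\begin{equation}\label{SVW}
\mathrm{d}u_t-c(u)\left(c(u)u_x\right)_x\ud t=\left[f(u)-\gamma(u)u_t\right]\ud t+\sigma(x,u)\ud W,\qquad (u,u_t)(0)=(u_0,v_0),
\end{equation}
on the torus $\T=\R/\mathbb{Z}$, where $W$ is a cylindrical Wiener process. The case of main interest is $f=\gamma=0$. The goal is to construct global dissipative solutions when $c'$ changes sign.

Without its right-hand side, \eqref{SVW} describes orientation waves in a nematic liquid crystal \cite{HS}. The speed in that model is
\begin{equation}\label{nematic}
c(u)=\left(k_1\cos^2u+k_2\sin^2u\right)^{1/2},\qquad k_1,k_2>0,\quad k_1\neq k_2,
\end{equation}
which is not monotone. Smooth solutions can blow up \cite{GHZ}, and two kinds of continuation are known. Conservative solutions exist for general speeds \cite{BZ,HR} and are unique \cite{BCZ}. Dissipative solutions were constructed by Zhang and Zheng \cite{ZZ03,ZZ05} under the conditions
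\begin{equation}\label{old}
c'\geqslant0\ \text{ on }\R,\qquad c'(u_0(\cdot))>0,
\end{equation}
and by Bressan and Huang \cite{BH} when $c'>0$.

In the stochastic case, Guelmame and Vovelle \cite[Theorem~2.5]{GV1} obtained global dissipative martingale solutions for an additive noise, assuming \eqref{old}. In \cite{GV2} they added a friction and a source term, again with additive noise and under \eqref{old}. Pang \cite{Pang} proved well-posedness for a viscous equation with transport noise. We know of no earlier global existence result for the inviscid stochastic equation with the speed \eqref{nematic}, and of no construction of solutions with one-sided bounds for that speed, even without noise.

We remove both conditions in \eqref{old} from the existence theorem, and we allow the noise to depend on $u$ (Theorem~\ref{thm:main}). In this generality, the energy balance may involve a singular measure carried by $\{c'(u)=0\}$, as it does for conservative solutions \cite{BZ}. We then prove that the solutions are dissipative in the full sense of \cite{GV1} in two cases (Theorem~\ref{thm:diss}): when $c$ is monotone, and when the noise is non-degenerate and $\{c'=0\}$ is a null set.

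Let us describe the method and what it borrows. From \cite{ZZ03,ZZ05,GV1} we take the truncation of the quadratic term, the $L^{3^-}$ estimate, the use of the div-curl lemma, and the idea of propagating the square root of the defect. The subtraction of the noise from the Riemann invariants and the barrier argument of Section~\ref{sec:oleinik} follow \cite{GV1}. In those works, the defect is controlled through a one-sided bound on the Riemann invariants, and this is the main use of \eqref{old}. Our compactness proof uses no such bound. It estimates the local variance of a Riemann invariant with respect to the Poisson kernel. The cubic terms are handled by a wave interaction estimate of the type used in \cite{BZ}. The commutator, of DiPerna--Lions type \cite{DL}, is handled by a maximal function, as in \cite{CDL}; slowly decaying kernels were used for compactness in \cite{BJ}. The absence of concentration rests on a second argument. Energy of one family can stay on $\{c'(u)=0\}$ only where the Riemann invariant of the other family vanishes, and the noise makes this negligible.

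Section~\ref{sec:results} contains the statements. Section~\ref{sec:approx} treats an approximate equation. Limit equations with defect measures are derived in Section~\ref{sec:limit}, and oscillations are ruled out in Section~\ref{sec:reduction}, which ends with the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:diss} is proved in Section~\ref{sec:diss}.

\section{The equations and main results}\label{sec:results}

\subsection{The stochastic variational wave equation}

Let $W=(\beta_k)_{k\geqslant1}$ be a sequence of independent Brownian motions, and write $\sigma\ud W=\sum_k\sigma_k\ud\beta_k$. The paths of $W$ are continuous in a Hilbert space $\mathfrak U_{-1}$ in which $\ell^2$ has a Hilbert--Schmidt embedding. Throughout the paper, $c,f,\gamma\in C^\infty(\R)$ and
\begin{gather}
0<c_1\leqslant c\leqslant c_2,\qquad |c'|\leqslant c_3,\label{Hc}\\
f\ \text{and}\ \sigma\colon\T\times\R\to\ell^2\ \text{are Lipschitz},\qquad \gamma\ \text{is non-negative and bounded}.\label{Hs}
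\end{gather}
The noises of \cite{GV1,GV2}, for which $\sigma=\sigma(x)$ and $\sum_k\|\sigma_k\|^2_{W^{1,\infty}}<\infty$, satisfy \eqref{Hs}. We set
\[
q=|\sigma|_{\ell^2}^2,\qquad a=\frac{c'}{4c},\qquad F=f(u)-\gamma(u)u_t,\qquad R=u_t-c(u)u_x,\qquad S=u_t+c(u)u_x.
\]
The argument $u$ of $a$ and $c$ is usually omitted. Note that $|a|\leqslant A:=c_3/(4c_1)$ and
\begin{equation}\label{ids}
u_t+cu_x=S,\qquad u_t-cu_x=R,\qquad c_x=2a(S-R).
\end{equation}

Fix an even function $\phi\in C^\infty(\R)$, non-increasing on $\R_+$, with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. For $\eps\in(0,1]$ let
\[
\chi_\eps(r)=A\,r|r|\,(1-\phi(\eps r)).
\]
We approximate \eqref{SVW} by
\begin{equation}\label{SVWeps}
\mathrm{d}u_t-c(cu_x)_x\ud t=(F-G)\ud t+\sigma^\eps(x,u)\ud W,\qquad G=\chi_\eps(R)+\chi_\eps(S),
\end{equation}
with mollified initial data. Here $\sigma^\eps$ consists of the first $\lfloor1/\eps\rfloor$ components of a mollification of $\sigma$. The maps $\sigma^\eps$ are uniformly Lipschitz and converge to $\sigma$ locally uniformly. We put $q^\eps=|\sigma^\eps|^2$. Since \eqref{SVWeps} is itself a wave equation, \eqref{ids} holds exactly, and the correction terms of \cite{GV1} are not needed. Since $\chi_\eps$ is odd and non-decreasing,
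\begin{equation}\label{sign}
2u_tG=\big(R-(-S)\big)\big(\chi_\eps(R)-\chi_\eps(-S)\big)\geqslant0.
\end{equation}

\subsection{Global existence and dissipation}

The energy and the work of the forces are
\[
\cE(t)=\int_\T\left(u_t^2+c^2u_x^2\right)\ud x,\qquad
\cW(t)=\int_0^t\!\!\int_\T\left(2u_tF+q(x,u)\right)\ud x\ud s+2\int_0^t\!\Big(\int_\T u_t\,\sigma(x,u)\ud x\Big)\ud W.
\]

\begin{definition}[Weak and dissipative martingale solutions]\label{def:sol}
A weak martingale solution to \eqref{SVW} consists of a stochastic basis, a cylindrical Wiener process $W$ and an adapted $H^1(\T)$-valued process $u$ such that:
\begin{enumerate}
\item for all $T>0$, $u_t$ and $u_x$ belong to $L^2(\Omega;L^\infty(0,T;L^2(\T)))$, and their paths are a.s.\ weakly continuous in $L^2(\T)$;
\item a.s., $u(0)=u_0$ and, for all $t\geqslant0$ and $\varphi\in C^1(\T)$,
\begin{equation}\label{weak}
\int_\T(u_t(t)-v_0)\varphi\ud x+\int_0^t\!\!\int_\T\left[(c\varphi)_x\,cu_x-F\varphi\right]\ud x\ud s=\int_0^t\!\Big(\int_\T\varphi\,\sigma(x,u)\ud x\Big)\ud W.
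\end{equation}
\end{enumerate}
It is called dissipative if, a.s., for almost every $t_1\geqslant0$,
\begin{gather}
\cE(t_2)\leqslant\cE(t_1)+\cW(t_2)-\cW(t_1)\quad\text{for all }t_2\geqslant t_1,\label{EI}\\
\lim_{t\downarrow t_1}\|(u_t,u_x)(t)-(u_t,u_x)(t_1)\|_{L^2(\T)}=0.\label{RC}
\end{gather}
\end{definition}

For $f=\gamma=0$ and an additive noise, the dissipative solutions are exactly the solutions of \cite[Definition~2.4]{GV1}.

\begin{thm}[Global existence for an arbitrary wave speed]\label{thm:main}
Assume \eqref{Hc} and \eqref{Hs}, and let $u_0\in H^1(\T)$, $v_0\in L^2(\T)$. Then \eqref{SVW} has a weak martingale solution with the following properties, for every $T>0$.
\begin{enumerate}
\item Almost surely, \eqref{EI} and \eqref{RC} hold for $t_1=0$. Moreover, there is a random non-negative singular measure $\fm=\fm(t,\mathrm dx)\ud t$, carried by $\{c'(u)=0\}$, such that $\cE(t)+\fm(t,\T)-\cW(t)$ agrees a.e.\ with a non-increasing function.
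\item If $g$ is bounded and Lipschitz with $gc'\geqslant0$, then for all $p\in[1,3)$,
\begin{equation}\label{L3}
\E\int_0^T\!\!\int_\T g(u)\,c'(u)\left(|u_t|^p+|u_x|^p\right)\ud x\ud t<\infty.
\end{equation}
\item If $g$ is Lipschitz and $g(v)$ lies between $0$ and $c'(v)$ for each $v$, there is a random variable $\Gamma$, with finite moments of all orders, such that
\begin{equation}\label{Ol}
\left\|\left[g(u)^3\left(u_t\pm c(u)u_x\right)\right]^-(t)\right\|_{L^\infty(\T)}\leqslant\frac{\Gamma}{t},\qquad 0<t\leqslant T.
\end{equation}
\end{enumerate}
\end{thm}

If $c''$ is bounded, one may take $g=c'$ in both \eqref{L3} and \eqref{Ol}.

\begin{thm}[Dissipation]\label{thm:diss}
The solution constructed for Theorem~\ref{thm:main} is dissipative in each of the following cases.
\begin{enumerate}
\item[(a)] The speed $c$ is monotone. Then \eqref{EI} and \eqref{RC} hold for every $t_1\geqslant0$. If \eqref{old} holds, then \eqref{Ol} is also true with $g=1$.
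\item[(b)] The set $\mathcal C=\{v\in\R:c'(v)=0\}$ has Lebesgue measure zero and, for almost every $x\in\T$, $q(x,v)>0$ for all $v\in\mathcal C$. Then $\fm=0$ a.s.
\end{enumerate}
\end{thm}

\begin{corollary}[Nematic liquid crystals]
Let $c$ be given by \eqref{nematic}, and let the noise be additive with $q>0$ a.e., for instance $\sin(2\pi x)\ud\beta_1$. For all data in $H^1(\T)\times L^2(\T)$, \eqref{SVW} has a global dissipative martingale solution, which satisfies \eqref{L3} and \eqref{Ol} with $g=c'$.
\end{corollary}

\begin{remark}[Comparison and limits]
Case (a), together with \eqref{L3} for $g=1$, contains \cite[Theorem~2.5]{GV1}. It also extends the energy inequality to every initial time, and the moments of the one-sided bound from $p\leqslant2$ to all $p$. Outside cases (a) and (b), for example for \eqref{nematic} without noise, we do not prove that $\fm$ vanishes. Uniqueness is not addressed.
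\end{remark}

\section{Regular solutions to the approximate equation}\label{sec:approx}

\paragraph{Notations.} In this section we omit the superscript $\eps$ on the solution. The symbols $\iint$ and $\|\cdot\|_p$ refer to $(0,T)\times\T$, with $T$ replaced by $T\wedge\tau$ until the explosion time $\tau$ is shown to be infinite. Constants $C$ do not depend on $\eps$. The reflection $x\mapsto-x$ exchanges $R$ and $S$, so statements about both families are proved for one of them only.

\subsection{Local solutions and energy estimates}

Let $B(t,x,u)=\sum_k\sigma_k^\eps(x,u)\beta_k(t)$, a finite sum. For the unknowns $u$, $w=u_t-B$ and $y=cu_x$, and with $v=w+B$, equation \eqref{SVWeps} becomes
\[
u_t=v,\qquad w_t-cy_x=F-G-B_uv,\qquad y_t-cw_x=4avy+cB_x+B_uy,
\]
where $F$ and $G$ are expressed through $u$, $v$ and $y$. This is a symmetric hyperbolic system whose source is continuous in $t$ and smooth in the other variables. By the classical theory \cite{Kato,Majda}, it has pathwise a unique maximal solution, of class $C^1([0,\tau);H^s)$ for every $s$, which continues as long as its Lipschitz norm is bounded. The iteration that constructs it shows that it is a Borel, non-anticipating function of $W$.

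The constraint $y=cu_x$ persists, because $(u_x-y/c)_t=B_u(u_x-y/c)$. If $(u,w,y)$ is bounded, then so is $u_x$, and the functions $(w\mp y)_x$ solve a linear transport system with bounded coefficients. Hence $\tau<\infty$ forces $\|(u,R,S)\|_{L^\infty}$ to blow up.

We introduce
\[
Z(t,x)=\int_0^t\sigma^\eps(x,u)\ud W=B(t,x,u)-\int_0^tB_uu_t\ud s,\qquad P=R-Z,\qquad Q=S-Z.
\]
The functions $P$ and $Q$ are of class $C^1$, and they satisfy
\begin{equation}\label{PQ}
P_t+cP_x=a(P^2-Q^2)+F_+-G,\qquad Q_t-cQ_x=a(Q^2-P^2)+F_--G,
\end{equation}
where $F_\pm=F\pm[2aZ(P-Q)-cZ_x]$. Since $c_x=2a(Q-P)$, for $h\in C^1(\R)$ we have
\begin{equation}\label{hP}
h(P)_t+(c\,h(P))_x=a\left[P^2h'(P)-2Ph(P)\right]+a\left[2Qh(P)-Q^2h'(P)\right]+h'(P)(F_+-G).
\end{equation}
It\^o's formula gives
\begin{equation}\label{energy}
\cE(t)=\cE(0)+\int_0^t\!\!\int_\T\left[2u_t(F-G)+q^\eps\right]\ud x\ud s+\cM(t),\qquad \cM(t)=2\int_0^t\!\Big(\int_\T u_t\sigma^\eps\ud x\Big)\ud W.
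\end{equation}

\begin{pro}[Energy estimate]\label{pro:energy}
With all norms in time taken on $[0,T\wedge\tau)$, let
\[
N=1+\|u\|_\infty+\sup_t\|(R,S)(t)\|_{L^2(\T)}+\|Z\|_{C^{1/4}_tH^1_x}+\|\cM\|_{C^{1/4}}.
\]
Then $\E N^p\leqslant C(p,T)$ for all $p\geqslant1$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:energy}]
Stop the solution when $\|(u,R,S)\|_{L^\infty}$ reaches $j$, and set $\hat\cE=1+\cE+\|u\|_{L^2(\T)}^2$. By \eqref{Hs}, \eqref{sign} and \eqref{energy},
\[
\mathrm d\hat\cE\leqslant C\hat\cE\ud t+\mathrm d\cM,\qquad \mathrm d\langle\cM\rangle\leqslant C\hat\cE^2\ud t,\qquad \|\sigma^\eps(\cdot,u)\|^2_{H^1(\T;\ell^2)}\leqslant C\hat\cE.
\]
The Burkholder--Davis--Gundy inequality and Gr\"onwall's lemma bound all moments of $\sup_t\hat\cE$. The same inequality and Kolmogorov's criterion then bound the moments of the two H\"older norms. Finally let $j\to\infty$.
\end{proof}

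\subsection{Interaction estimates}

For $\ell\in(0,1]$, write $[\alpha_1,\alpha_2]_\ell=\int_\T\int_0^\ell\alpha_1(x)\alpha_2(x+z)\ud z\ud x$.

\begin{lem}[Transversality]\label{lem:trans}
Let $\alpha_1,\alpha_2\geqslant0$ and $b_1,b_2\in[c_1,c_2]$ be $C^1$ functions on $[0,T]\times\T$ such that $\partial_t\alpha_1+(b_1\alpha_1)_x=e_1$ and $\partial_t\alpha_2-(b_2\alpha_2)_x=e_2$. Then
\begin{equation}\label{trans}
2c_1\iint\alpha_1\alpha_2\leqslant[\alpha_1,\alpha_2]_\ell(0)+\int_0^T\Big(\frac{2c_2}{\ell}[\alpha_1,\alpha_2]_\ell+[|e_1|,\alpha_2]_\ell+[\alpha_1,|e_2|]_\ell\Big)\ud t.
\end{equation}
For every $C^1$ curve $X$ with $0\leqslant X'\leqslant c_2$, we also have
\begin{equation}\label{flux0}
c_1\int_0^T\alpha_2(t,X(t))\ud t\leqslant\|\alpha_2(0)\|_{L^1(\T)}+2c_2\|\alpha_2\|_1+\|e_2\|_1.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Let $\Psi(t,x)=\int_0^\ell(1-z/\ell)\,\alpha_2(t,x+z)\ud z\geqslant0$. For $b\in[0,c_2]$, an integration by parts in $z$ gives
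\[
\Psi_t+b\Psi_x\leqslant-(b+c_1)\alpha_2+\int_0^\ell\Big(\frac{2c_2}{\ell}\alpha_2+|e_2|\Big)(t,x+z)\ud z.
\]
For \eqref{trans}, take $b=b_1$, multiply by $\alpha_1$ and integrate. For \eqref{flux0}, take $\ell=1$ and $b=X'$, and integrate along the curve.
\end{proof}

\begin{pro}[Interaction estimates]\label{pro:inter}
Almost surely,
\begin{gather}
\sup_{z\in\T}\iint P^2(t,x)\,Q^2(t,x+z)\leqslant CN^6,\label{inter}\\
\|(P^2)_t+(cP^2)_x\|_1+\|(Q^2)_t-(cQ^2)_x\|_1+\|R\chi_\eps(R)\|_1+\|S\chi_\eps(S)\|_1\leqslant CN^4,\label{source}\\
\|\chi_\eps(R)\|_1+\|\chi_\eps(S)\|_1\leqslant C\eps N^4,\qquad \|P\chi_\eps(S)\|_1+\|Q\chi_\eps(R)\|_1\leqslant C\eps^{1/2}N^5.\label{small}
\end{gather}
Moreover, for all $C^1$ curves $X^\pm$ with $0\leqslant\pm(X^\pm)'\leqslant c_2$,
\begin{equation}\label{flux}
\int_0^{T\wedge\tau}\left[Q^2(t,X^+(t))+P^2(t,X^-(t))\right]\ud t\leqslant CN^4.
\end{equation}
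\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:inter}]
We may work on a compact subinterval of $[0,\tau)$, so that $I=\|PQ\|_2$ is finite. By \eqref{hP},
\begin{equation}\label{P2}
(P^2)_t+(cP^2)_x+2R\chi_\eps(R)=2aPQ(P-Q)+2PF_++2Z\chi_\eps(R)-2P\chi_\eps(S).
\end{equation}
We have $|\chi_\eps(r)|\leqslant Ar^2$, $\|Z\|_\infty\leqslant CN$ and $\sup_t\|F_\pm\|_{L^2(\T)}\leqslant CN^2$. The right-hand side therefore has $L^1$ norm at most $C(NI+N^3)$. Since $R\chi_\eps(R)\geqslant0$, integrating \eqref{P2} gives the same bound for $\|R\chi_\eps(R)\|_1$, and hence for the whole left-hand side of \eqref{source}.

Now apply \eqref{trans} with $\ell=1$, $\alpha_1=P^2$ and $\alpha_2=Q^2(\cdot,\cdot+z)$. This yields
\[
\iint P^2(t,x)\,Q^2(t,x+z)\leqslant CN^4+CN^2(NI+N^3).
\]
The case $z=0$ gives $I\leqslant CN^3$, and \eqref{inter} and \eqref{source} follow. The estimates \eqref{small} come from $|\chi_\eps(r)|\leqslant\eps r\chi_\eps(r)$ and $|P\chi_\eps(S)|\leqslant A^{1/2}|PS|\,|\chi_\eps(S)|^{1/2}$. Finally, \eqref{flux} follows from \eqref{flux0}.
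\end{proof}

\subsection{Global solutions}

Let $Z^*(x)=\sup_{t<T\wedge\tau}|Z_x(t,x)|$. We apply the Burkholder--Davis--Gundy inequality at a fixed $x$, and then \eqref{flux} with constant curves. This gives
\[
\E\,Z^*(x)^p\leqslant C\,\E\Big(\int_0^{T\wedge\tau}\left(1+u_x^2(t,x)\right)\ud t\Big)^{p/2}\leqslant C\,\E N^{2p}.
\]
Consequently,
\begin{equation}\label{K}
K=K_T:=N+\|Z^*\|_{L^2(\T)}\qquad\text{satisfies}\qquad \E K^p\leqslant C(p,T)\quad\text{for all }p\geqslant1.
\end{equation}

Let $X$ be a forward characteristic, $X'=c(u(s,X))$, and put $r(s)=R(s,X(s))$. Along $X$, the derivative of $P$ is $a(R^2-S^2)+F-G-cZ_x$, and that of $u$ is $S$. We have $\int S^2\ud s\leqslant CK^4$ by \eqref{flux}. The change of variable $x=X(s)$ gives $\int c|Z_x|\ud s\leqslant C\|Z^*\|_{L^1(\T)}$. Hence, with $L=CK^4$ and for $s_0<s_1<T\wedge\tau$,
\begin{gather}
\Big|r(s_1)-r(s_0)-\int_{s_0}^{s_1}\Big(ar^2-\chi_\eps(r)-\frac\gamma2r\Big)\ud s\Big|\leqslant L,\label{riccati}\\
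|u(s_1,X(s_1))-u(s_0,X(s_0))|^2\leqslant L(s_1-s_0).\label{holder}
\end{gather}

\begin{pro}[Global regular solutions]\label{pro:global}
We have $\tau=\infty$ a.s.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:global}]
The integrand in \eqref{riccati} is non-positive for $r\geqslant2/\eps$ and non-negative for $r\leqslant-2/\eps$. Thus $|R|\leqslant\max(\|R(0)\|_{L^\infty},2/\eps)+L$ on $[0,T\wedge\tau)$, and similarly for $S$. Since also $|u|\leqslant N$, no explosion occurs before $T$, which is arbitrary.
\end{proof}

\subsection{\texorpdfstring{$L^{3^-}$}{L3-} estimates}

\begin{pro}[Weighted higher integrability]\label{pro:L3}
Let $\theta\in[0,1)$, and let $g$ be bounded and Lipschitz with $gc'\geqslant0$. Then
\begin{equation}\label{L3eps}
\iint g(u)\,a\left(|P|^{2+\theta}+|Q|^{2+\theta}\right)\leqslant C(g,\theta,T)\,K^5.
\end{equation}
Moreover, on the event $\{K\leqslant K_0\}$,
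\begin{equation}\label{UI}
\|(aP^2,aQ^2)\|_{9/8}+\|(aP^2Q,aPQ^2)\|_{18/17}+\|(PQ,PZ_x,QZ_x)\|_2\leqslant C(K_0).
\end{equation}
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:L3}]
Take $h(r)=r|r|^\theta$, for which $r^2h'-2rh=-(1-\theta)|r|^{2+\theta}$. Multiply \eqref{hP} by $g(u)$ and integrate, using $|(\partial_t+c\partial_x)g(u)|\leqslant C|S|$. We find
\[
(1-\theta)\iint g\,a|P|^{2+\theta}\leqslant CK^2+C\iint|P|^\theta\left(|PS|+|PQ|+Q^2+|F_+|+|G|\right).
\]
Since $|P|^\theta\leqslant1+|P|$, Proposition~\ref{pro:inter} gives \eqref{L3eps}.

On $\{K\leqslant K_0\}$, choose $g(v)=c'(v)\phi(v/K_0)$ and $\theta=1/2$. This bounds $\iint a^2|P|^{5/2}$. The first two bounds in \eqref{UI} then follow from H\"older's inequality and
\[
(|a|P^2)^{9/8}\leqslant C\,(a^2|P|^{5/2})^{1/2}|P|,\qquad |a|P^2|Q|\leqslant C\,(|a|P^2)^{1/2}|PQ|.
\]
For the last one, use \eqref{inter}, \eqref{flux} and $\|PZ_x\|_2^2\leqslant\|Z^*\|^2_{L^2(\T)}\sup_x\int_0^TP^2\ud t$.
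\end{proof}

\subsection{One-sided estimates}\label{sec:oleinik}

\begin{pro}[Weighted Oleinik estimate]\label{pro:Ol}
For $g$ as in item 3 of Theorem~\ref{thm:main},
\begin{equation}\label{Oleps}
g(u)^3R\geqslant-CK^4/t,\qquad g(u)^3S\geqslant-CK^4/t\qquad\text{on }(0,T]\times\T.
\end{equation}
Under \eqref{old}, this also holds with $g=1$ when $\eps$ is small.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:Ol}]
We follow the forward characteristic through $(t,x)$. We claim that
\begin{equation}\label{barrier}
a\geqslant\alpha>0\ \text{on }[s_0,s_1]\quad\Longrightarrow\quad r(s_1)\geqslant-\frac1{\alpha(s_1-s_0)}-L.
\end{equation}
Let $b(s)=-1/(\alpha(s-s_0))$ and suppose that $r(s_1)<b(s_1)$. There is a last time $s_*\in(s_0,s_1)$ at which $r=b$. On $(s_*,s_1)$ we have $r<b<0$, so the integrand in \eqref{riccati} is at least $\alpha b^2=b'$. Thus $r(s_1)\geqslant b(s_1)-L$, as claimed.

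Suppose that $g_0=g(u(t,x))>0$. By \eqref{holder}, $c'(u)\geqslant g(u)\geqslant g_0/2$ on $[t-\ell,t]$, where $\ell=\min(t,g_0^2/(CL))$. Then \eqref{barrier} gives
\[
R(t,x)\geqslant-\frac C{g_0t}-\frac{CL}{g_0^3}-L.
\]
Since $g_0\leqslant c_3$, this proves \eqref{Oleps}. If $g_0<0$, apply the same argument to $-r$, which satisfies \eqref{riccati} with $-a$ in place of $a$.

Under \eqref{old}, $a$ has a positive lower bound on a neighbourhood of $u_0(\T)$. By \eqref{holder}, for small $\eps$ this bound holds along the characteristic up to a time $t_*=1/(CL)$. Hence $r(t\wedge t_*)\geqslant-C/(t\wedge t_*)-L$. After $t_*$, the integrand in \eqref{riccati} is non-negative wherever $r<0$, so $r(t)\geqslant\min(r(t\wedge t_*),0)-L$.
\end{proof}

\section{First limit elements}\label{sec:limit}

\subsection{Compactness}

We restore the superscript $\eps$ and consider
\[
\mathbf X^\eps=\left(u^\eps,\ Z^\eps,\ P^\eps,\ Q^\eps,\ \cM^\eps,\ W,\ (P^\eps)^2\ud x\ud t,\ (Q^\eps)^2\ud x\ud t,\ (K^\eps_T)_{T\in\mathbb N}\right).
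\]
It takes values in the Polish space
\[
C(\R_+\times\T)^2\times C(\R_+;H^{-1}(\T))^2\times C(\R_+)\times C(\R_+;\mathfrak U_{-1})\times\mathrm{Rad}_+(\R_+\times\T)^2\times\R^{\mathbb N},
\]
where functions converge locally uniformly and Radon measures converge vaguely.

If $K_T^\eps$ is bounded, then $u^\eps$ is bounded in $L^\infty_tH^1_x\cap W^{1,\infty}_tL^2_x$ on $[0,T]$. By \eqref{hP} with $h(r)=r$, the functions $P^\eps$ and $Q^\eps$ are bounded in $L^\infty_tL^2_x\cap W^{1,\infty}_tH^{-1}_x$. So \eqref{K} and the Arzel\`a--Ascoli theorem show that the laws of $\mathbf X^\eps$ are tight.

By the theorems of Prokhorov and Skorokhod, we may pass to a sequence $\eps\to0$ and to a new probability space on which, a.s.,
\begin{equation}\label{as}
\mathbf X^\eps\to\left(u,Z,P,Q,\cM,W,\mu,\nu,(K_T)_{T\in\mathbb N}\right).
\end{equation}
The Wiener process in $\mathbf X^\eps$ is now denoted by $W^\eps$. Since $\mathbf X^\eps$ is a Borel function of its Wiener process, $u^\eps$ solves \eqref{SVWeps} driven by $W^\eps$, and Section~\ref{sec:approx} applies to it. By Fatou's lemma, $K_T$ has moments of all orders.

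For each $t$, the functions $P^\eps(t)$, $Q^\eps(t)$ and $Z^\eps_x(t)$ converge weakly in $L^2(\T)$. We put $R=P+Z$ and $S=Q+Z$. Then \eqref{ids} holds for the limit, and we define $F$ and $F_\pm$ by the same formulas as before. We write $a^\eps=a(u^\eps)$ and $c^\eps=c(u^\eps)$.

\subsection{Limit equations with defect measures}\label{sec:defect}

Fix $T\in\mathbb N$ and a sample point at which \eqref{as} and the pathwise estimates hold. Then $\sup_\eps K_T^\eps<\infty$. In pathwise arguments, constants may depend on the sample point.

By \eqref{source}, $t\mapsto\int_\T\varphi\,(P^\eps)^2\ud x$ is bounded in $BV(0,T)$ for each $\varphi\in C^1(\T)$. By Helly's theorem, along a subsequence that depends on the sample point,
\begin{equation}\label{helly}
(P^\eps)^2(t)\rightharpoonup\mu(t),\qquad (Q^\eps)^2(t)\rightharpoonup\nu(t)\qquad\text{as measures on }\T,\text{ for every }t\in[0,T].
\end{equation}
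Clearly $\mu=\mu(t)\ud t$ and $\nu=\nu(t)\ud t$. Let $m(t)$ and $n(t)$ be the densities of the absolutely continuous parts of $\mu(t)$ and $\nu(t)$. We define
\[
D(t)=\mu(t)-P^2(t)\ud x\geqslant0,\qquad \Delta=m-P^2\geqslant0.
\]
The initial data converge strongly, so $D(0)=0$.

\begin{pro}[Limit equations]\label{pro:limit}
We have $a\mu=am\ud x\ud t$ and $a\nu=an\ud x\ud t$. The functions $amQ$ and $aPn$ are integrable, and
\begin{align}
\partial_tP+(cP)_x&=-a(m-2PQ+n)+F_+,\label{limP}\\
\partial_t\mu+(c\mu)_x&\leqslant2a(mQ-Pn)+2PF_++4aZ\Delta.\label{limmu}
\end{align}
Both relations hold after testing with a non-negative $\varphi\in C^1(\T)$ and integrating between any two times.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:limit}]
The first assertion follows from \eqref{UI} and the uniform convergence of $a^\eps$.

\textbf{Step 1.} (Products of $P^\eps$ and $Q^\eps$.) We use two standard facts \cite{Evans}. By Murat's lemma, a sequence bounded in $L^1$ and in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$. By the div-curl lemma, the scalar product of two weakly convergent $L^2$ fields passes to the limit if the divergence of one and the curl of the other are precompact in $H^{-1}_{\rm loc}$.

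By \eqref{hP}, these facts apply to the fields $(h_1(P^\eps),c^\eps h_1(P^\eps))$ and $(c^\eps h_2(Q^\eps),h_2(Q^\eps))$, for all $h_1,h_2\in C^1_c(\R)$. Hence any Young measure generated by $(P^\eps,Q^\eps)$ is a.e.\ a product measure. The sequences in \eqref{UI} are uniformly integrable, so their weak limits are given by this Young measure. Therefore, weakly in $L^1$,
\[
P^\eps Q^\eps\rightharpoonup PQ,\qquad a^\eps(P^\eps)^2Q^\eps\rightharpoonup amQ,\qquad a^\eps P^\eps(Q^\eps)^2\rightharpoonup aPn.
\]

\textbf{Step 2.} (The product $c^\eps P^\eps Z_x^\eps$.) For $t_1<t_2$, the function $\int_{t_1}^{t_2}c^\eps P^\eps\ud t$ is bounded in $W^{1,1}(\T)$, by \eqref{hP} with $h(r)=r$. It therefore converges strongly in $L^2(\T)$. The functions $Z_x^\eps$ are bounded in $C^{1/4}_tL^2_x$. Freezing them on a fine partition of $[0,T]$ thus produces an error that is small uniformly in $\eps$. It follows that $c^\eps P^\eps Z^\eps_x\rightharpoonup cPZ_x$.

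\textbf{Step 3.} We pass to the limit in \eqref{hP} with $h(r)=r$, and in \eqref{P2}. The term $2R^\eps\chi_\eps(R^\eps)$ is non-negative, and the other terms containing $\chi_\eps$ tend to zero by \eqref{small}. Finally,
\[
2P^\eps F_+^\eps\rightharpoonup2PF_++4aZ\Delta-\gamma D,
\]
and $\gamma D\geqslant0$.
\end{proof}

\section{Reduction of the defect measures}\label{sec:reduction}

We keep the setting of Section~\ref{sec:defect} and prove that $\Delta=0$.

Let $\rho_\delta(z)=\delta/(\pi(\delta^2+z^2))$ be the Poisson kernel. For a periodic function or measure $v$, let $v^\delta=\rho_\delta*v$, the convolution being on $\R$. The reason for this choice is the inequality
\begin{equation}\label{kernel}
|z\rho_\delta'(z)|\leqslant2\rho_\delta(z).
\end{equation}
Let $\mathsf M$ be the uncentred maximal operator in $x$. We recall from \cite{Stein} that $\mathsf M$ is bounded on $L^2(\T)$ and that $|v^\delta|\leqslant\mathsf Mv$. Also, if $v$ is a finite measure whose absolutely continuous part has density $v_{\rm ac}$, then
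\begin{equation}\label{lebesgue}
\lim_{\delta\to0}\int\rho_\delta(x-y)\,|v(\mathrm dy)-v_{\rm ac}(x)\ud y|=0\qquad\text{for a.e. }x.
\end{equation}
Averaging \eqref{inter} over translations and applying Fatou's lemma, first in $\eps$ and then in $\delta$, gives
\begin{equation}\label{mn}
\iint\mu^\delta\nu^\delta\leqslant C,\qquad\iint mn\leqslant C.
\end{equation}

\subsection{An evolution inequality for the local variance}

At a given point $(t,x)$, set $\bar P=P^\delta(t,x)$ and
\[
\varpi(\mathrm dy)=D(t,\mathrm dy)+(P(t,y)-\bar P)^2\ud y\geqslant0.
\]
The local variance is
\[
V=\mu^\delta-(P^\delta)^2=\int\rho_\delta(x-y)\,\varpi(\mathrm dy).
\]
In the integrals below, the kernels are evaluated at $x-y$, and $a,P,Q,Z,F_+$ at $(t,y)$.

\begin{lem}[Evolution of the local variance]\label{lem:V}
We have $V_t+cV_x\leqslant\Sigma:=\Sigma_1+\dots+\Sigma_5$, where
\begin{gather*}
\Sigma_1=\int\rho_\delta'\,\big(c(x)-c(y)\big)\,\varpi(\mathrm dy),\qquad
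\Sigma_2=2\int\rho_\delta\,aQ\,\varpi(\mathrm dy),\\
\Sigma_3=2\bar P\int\rho_\delta\,a\,\varpi(\mathrm dy)+4(aZ\Delta)^\delta,\qquad
\Sigma_4=2\bar P(an)^\delta-2(aPn)^\delta,\\
\Sigma_5=2\int\rho_\delta\,(P-\bar P)(a\bar P^2+F_+)\ud y.
\end{gather*}
For each $x$, the inequality holds in integrated form between any two times.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Convolve \eqref{limP} and \eqref{limmu} with $\rho_\delta$. The function $P^\delta$ is absolutely continuous in time, so $V_t=\partial_t\mu^\delta-2\bar P\,\partial_tP^\delta$. Since $\varpi=\mu-2\bar PP+\bar P^2$, we have $V_x=\int\rho_\delta'\,\varpi(\mathrm dy)$. The transport terms thus contribute
\[
-(c\mu)^\delta_x+2\bar P(cP)^\delta_x=-\int\rho_\delta'\,c(y)\,\varpi(\mathrm dy)+\bar P^2(c_x)^\delta=-cV_x+\Sigma_1+\bar P^2(c_x)^\delta.
\]
Recall that $c_x=2a(Q-P)$. The term $\bar P^2(c_x)^\delta$ and the first terms on the right of \eqref{limP} and \eqref{limmu} add up to $2\int\rho_\delta\,aJ\ud y$, where
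\begin{align*}
J&=\bar P^2(Q-P)+mQ-Pn+\bar P(m-2PQ+n)\\
&=(Q+\bar P)(m-2\bar PP+\bar P^2)+(\bar P-P)n+\bar P^2(P-\bar P).
\end{align*}
For a.e.\ $t$ we have $a(m-2\bar PP+\bar P^2)\ud y=a\varpi$, by Proposition~\ref{pro:limit}. The remaining terms are $2\int\rho_\delta(P-\bar P)F_+\ud y$ and $4(aZ\Delta)^\delta$.
\end{proof}

\begin{lem}[Limit of the source]\label{lem:Sigma}
Fix $\eta>0$ and let $H=\sqrt{V+\eta}$. As $\delta\to0$, $\Sigma\to4aR\Delta$ a.e., and $\Sigma/H$ is uniformly integrable on $(0,T)\times\T$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Sigma}]
\textbf{Step 1.} (Pointwise limits.) We write
\[
\Sigma_1=\int(x-y)\rho_\delta'(x-y)\,\frac{c(x)-c(y)}{x-y}\,\varpi(\mathrm dy).
\]
For a.e.\ $(t,x)$, the difference quotient is bounded by $\mathsf Mc_x(x)<\infty$ and tends to $c_x(x)$ as $y\to x$. By \eqref{lebesgue}, and since $(P^2)^\delta-\bar P^2\to0$ a.e., we have
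\[
\int\rho_\delta\,|\varpi(\mathrm dy)-\Delta(t,x)\ud y|\to0\quad\text{a.e.}
\]
With \eqref{kernel} and $\int z\rho_\delta'(z)\ud z=-1$, this gives $\Sigma_1\to-c_x\Delta=2a(P-Q)\Delta$.

Each of the other terms is a polynomial in $\bar P$ whose coefficients are Poisson integrals of integrable functions. Hence, a.e.,
\[
\Sigma_2\to2aQ\Delta,\qquad\Sigma_3\to2aP\Delta+4aZ\Delta,\qquad\Sigma_4\to0,\qquad\Sigma_5\to0.
\]
The sum of the five limits is $4a(P+Z)\Delta=4aR\Delta$.

\textbf{Step 2.} (Uniform integrability.) The family $H$ is bounded in $L^2$. By \eqref{kernel} and $\Delta^\delta\leqslant V$,
\[
(|\Sigma_1|+|\Sigma_3|)/H\leqslant C\,(1+\mathsf Mc_x+\mathsf MP)\,H.
\]
This is the product of a fixed $L^2$ function and a family bounded in $L^2$, so it is uniformly integrable. By the Cauchy--Schwarz inequality and $m-2\bar PP+\bar P^2\leqslant2m+2\bar P^2$,
\[
\frac{|\Sigma_2|}H\leqslant C\sqrt{(Q^2m)^\delta}+C|\bar P|\sqrt{(Q^2)^\delta},\qquad
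\frac{|\Sigma_5|}H\leqslant C\bar P^2+C\sqrt{(F_+^2)^\delta}.
\]
Both right-hand sides converge in $L^1$, since $Q^2m\leqslant mn\in L^1$ by \eqref{mn}.

For $\Sigma_4$ we use $H\geqslant\sqrt\eta$. The term $(aPn)^\delta$ converges in $L^1$. For a measurable set $E$, the bounds $\bar P^2\leqslant\mu^\delta$ and $n^\delta\leqslant\nu^\delta$ give
\[
\iint_E|\bar P|\,n^\delta\leqslant\Big(\iint\mu^\delta\nu^\delta\Big)^{1/2}\Big(\iint_En^\delta\Big)^{1/2}.
\]
We conclude by \eqref{mn} and the convergence of $n^\delta$ in $L^1$.
\end{proof}

\begin{pro}[Absence of oscillations]\label{pro:strong}
We have $\Delta(t)=0$ and $n(t)=Q^2(t)$ for every $t\in[0,T]$. Along the whole sequence in \eqref{as}, $(P^\eps,Q^\eps)(t)\to(P,Q)(t)$ in $L^1(\T)$ for every $t$, and
\begin{equation}\label{quad}
a^\eps\left((R^\eps)^2,\,R^\eps S^\eps,\,(S^\eps)^2\right)\to a\left(R^2,\,RS,\,S^2\right)\quad\text{in }L^1((0,T)\times\T).
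\end{equation}
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:strong}]
By Lemma~\ref{lem:V}, $V(\cdot,x)$ is the sum of a primitive of $\Sigma-cV_x$ and a non-increasing function. The map $V\mapsto\sqrt{V+\eta}$ is smooth and increasing, so the chain rule for $BV$ functions gives $H_t+cH_x\leqslant\Sigma/(2H)$, again in integrated form. By \eqref{ids},
\[
(c^{-1/2})_t+(c^{1/2})_x=-2aR\,c^{-1/2}.
\]
Therefore, for every $t$,
\[
\int_\T\frac{H}{\sqrt c}(t)\ud x\leqslant\int_\T\frac H{\sqrt c}(0)\ud x+\int_0^t\!\!\int_\T\frac1{\sqrt c}\Big(\frac\Sigma{2H}-2aRH\Big)\ud x\ud s.
\]
Let $\delta\to0$. At each time, $H\to\sqrt{\Delta+\eta}$ a.e.\ and $H$ is bounded in $L^2(\T)$, uniformly in time. Lemma~\ref{lem:Sigma}, Vitali's theorem and $\Delta(0)=0$ give
\[
\int_\T\sqrt{\frac{\Delta+\eta}c}\,(t)\ud x\leqslant C\sqrt\eta-\int_0^t\!\!\int_\T\frac{2aR}{\sqrt c}\,\frac\eta{\sqrt{\Delta+\eta}}\ud x\ud s\leqslant C\sqrt\eta.
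\]
Letting $\eta\to0$, we get $\Delta(t)=0$.

By \eqref{helly}, $(P^\eps-P)^2(t)\rightharpoonup D(t)$. Jensen's inequality gives
\[
\limsup_{\eps\to0}\int_\T|P^\eps-P|(t)\ud x\leqslant\lim_{\eps\to0}\int_\T\sqrt{\big((P^\eps-P)^2\big)^\delta}\ud x=\int_\T\sqrt{D(t)^\delta}\ud x.
\]
The right-hand side tends to zero with $\delta$, because $D(t)^\delta$ is bounded in $L^1$ and tends to $\Delta(t)=0$ a.e. Every subsequence has a further subsequence satisfying \eqref{helly}, so the whole sequence converges. Convergence in measure and \eqref{UI} give \eqref{quad}.
\end{proof}

\subsection{Existence of weak martingale solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} (The equation.) Let $(\mathcal F_t)$ be the augmented filtration of $(u,Z,P,Q,\cM,W)$. The increments of $W^\eps$ after time $s$ are independent of $(u^\eps,Z^\eps,P^\eps,Q^\eps,\cM^\eps,W^\eps)$ restricted to $[0,s]$. This property passes to the limit, so $W$ is an $(\mathcal F_t)$-Wiener process.

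We use \cite[Lemma~2.1]{DGT}: if cylindrical Wiener processes converge in probability in $C([0,T];\mathfrak U_{-1})$, and predictable Hilbert--Schmidt integrands converge in probability in $L^2(0,T)$, then the stochastic integrals converge in probability in $L^2(0,T)$. Here $\sigma^\eps(x,u^\eps)\to\sigma(x,u)$ uniformly, and $u_t^\eps(t)\to u_t(t)$ in $L^1(\T)$, boundedly in $t$. Hence
\[
Z(t)=\int_0^t\sigma(x,u)\ud W,\qquad\cM(t)=2\int_0^t\Big(\int_\T u_t\,\sigma(x,u)\ud x\Big)\ud W.
\]
Since $(c\varphi)_x\,cu_x=c^2u_x\varphi_x+a(R-S)^2\varphi$, the limits \eqref{quad} and \eqref{small} give \eqref{weak}. Item 1 of Definition~\ref{def:sol} follows from \eqref{as} and the moments of $K_T$.

\textbf{Step 2.} (The energy.) Define the random measure
\[
\fm=\tfrac12\left(\mu+\nu-(P^2+Q^2)\ud x\ud t\right).
\]
By Propositions~\ref{pro:limit} and \ref{pro:strong}, it is non-negative and singular, and $a\fm=0$. Along a subsequence as in \eqref{helly}, $\cE^\eps(t)\to\cE(t)+\fm(t,\T)$ for every $t$, and $\fm(0,\T)=0$. We pass to the limit in \eqref{energy}, using \eqref{sign} and the lower semicontinuity of $\iint\gamma u_t^2$. For all $t_1\leqslant t_2\leqslant T$ we obtain
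\begin{equation}\label{EIm}
\cE(t_2)+\fm(t_2,\T)\leqslant\cE(t_1)+\fm(t_1,\T)+\cW(t_2)-\cW(t_1).
\end{equation}
In particular, \eqref{EI} holds for $t_1=0$.

At any time $t_1$, \eqref{EI} implies \eqref{RC}. Indeed, it gives $\limsup_{t\downarrow t_1}\cE(t)\leqslant\cE(t_1)$, while $(R,S)$ is weakly continuous and $2\cE=\|(R,S)\|^2_{L^2(\T)}$. This proves item 1.

\textbf{Step 3.} The bound \eqref{L3} follows from \eqref{L3eps}, \eqref{K} and Fatou's lemma. The bound \eqref{Oleps} passes to the weak limit at each time, which gives \eqref{Ol} with $\Gamma=CK_T^4$.
\end{proof}

\section{Dissipation of the energy}\label{sec:diss}

\subsection{Monotone wave speeds}

\begin{proof}[Proof of Theorem~\ref{thm:diss}, case (a)]
The last assertion follows from Proposition~\ref{pro:Ol}, so it remains to prove \eqref{EI} for all $t_1$. We argue pathwise and omit the superscript $\eps$. For $k>\sup_\eps\|Z^\eps\|_\infty$, let
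\[
h_\pm(r)=\tfrac12\left((\pm r-k)^+\right)^2.
\]
We assume $a\geqslant0$; if $a\leqslant0$, exchange $h_+$ and $h_-$. We write $o(1)$ for quantities that tend to zero when $\eps\to0$ and then $k\to\infty$.

We have $r^2h_\pm'-2rh_\pm=\pm k|r|(\pm r-k)^+$. Put $\Pi_\pm=ak|P|(\pm P-k)^+\geqslant0$. Then \eqref{hP} gives
\begin{equation}\label{hpm}
\Big[\int_\T h_\pm(P)\ud x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\T\left[\pm\Pi_\pm+h_\pm'(P)(F-G)\right]\ud x\ud t+o(1).
\end{equation}
Indeed, the omitted integrand is bounded by
\[
C\,\one_{\{|P|>k\}}\left(|a|P^2|Q|+|aP|Q^2+|a|P^2+|PQ|+|PZ_x|\right),
\]
and we can use \eqref{UI} together with $|\{|P|>k\}|\leqslant C/k^2$.

On $\{P<-k\}$, both $P$ and $R$ are negative. The terms $-\gamma P/2$ and $-\chi_\eps(R)$ of $F-G$ therefore contribute non-positively to $h_-'(P)(F-G)$, and
\[
h_-'(P)(F-G)\leqslant C\,\one_{\{|P|>k\}}|P|(1+|Q|)+|P\chi_\eps(S)|.
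\]
The integral of the right-hand side is $o(1)$, by \eqref{UI} and \eqref{small}. So is $\int_\T h_-(P(0))\ud x$, because the data converge in $L^2$. Thus \eqref{hpm} on $[0,T]$ shows that $\iint\Pi_-=o(1)$. For $h=h_++h_-$ we deduce
\[
\Big[\int_\T\big(h(P)+h(Q)\big)\ud x\Big]_{t_1}^{t_2}\geqslant\int_{t_1}^{t_2}\!\!\int_\T\big(h'(P)+h'(Q)\big)(F-G)\ud x\ud t-o(1).
\]
We subtract this from \eqref{energy}. With $T_k(r)=r-h'(r)\in[-k,k]$, the result is
\[
\Big[\cE-\int_\T\big(h(P)+h(Q)\big)\ud x-\cM\Big]_{t_1}^{t_2}\leqslant\int_{t_1}^{t_2}\!\!\int_\T\left[\big(T_k(P)+T_k(Q)+2Z\big)(F-G)+q^\eps\right]\ud x\ud t+o(1).
\]
The function $\frac12(P+Z)^2-h(P)$ is globally Lipschitz in $P$. By Proposition~\ref{pro:strong} and \eqref{small}, we can let $\eps\to0$ for any $t_1$ and $t_2$. Letting $k\to\infty$ then gives \eqref{EI}, by dominated convergence.
\end{proof}

\subsection{The energy carried by the critical set}

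From now on we assume the hypotheses of case (b). The first lemma is pathwise. It shows that the energy $P^2$ can accumulate on $\{a=0\}$ only where $S$ is small.

\begin{lem}[Vanishing of the opposite invariant]\label{lem:A}
Almost surely,
\[
\lim_{\eta\to0}\ \limsup_{\eps\to0}\iint(P^\eps)^2\,\phi(a^\eps/\eta)\,S^\eps\tanh S^\eps=0.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
We omit the superscript $\eps$. Fix $\zeta\in C^1([0,T]\times\T)$ and let $b=\tanh(Q+\zeta)$.

\textbf{Step 1.} We first show that
\begin{equation}\label{trace}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\|P(b-b^\delta)\|_2=0.
\end{equation}
By \eqref{PQ}, \eqref{UI} and \eqref{small}, $b_t-cb_x$ is the sum of a term bounded in $L^{9/8}$ and a term of size $O(\eps)$ in $L^1$. By \eqref{kernel},
\[
|(cb_x)^\delta-cb_x^\delta|=\Big|\int\rho_\delta'(x-y)\big(c(y)-c(x)\big)b(y)\ud y-(c_xb)^\delta\Big|\leqslant3\,\mathsf Mc_x.
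\]
Hence, for $\alpha_2=(b-b^\delta)^2\leqslant4$, the function $\partial_t\alpha_2-(c\alpha_2)_x$ has a decomposition of the same type, uniformly in $\delta$. We apply \eqref{trans} with $\alpha_1=P^2$ and use \eqref{source}:
\[
\iint P^2\alpha_2\leqslant C\left(\ell^{-1}\|\alpha_2\|_1+\ell+\ell^{1/9}+\eps\right).
\]
By Proposition~\ref{pro:strong}, $b$ converges in $L^2$ as $\eps\to0$, so $\lim_\delta\lim_\eps\|\alpha_2\|_1=0$. As $\ell$ is arbitrary, \eqref{trace} follows.

\textbf{Step 2.} Let $j_\eta(v)=\int_0^v\phi(a(r)/\eta)\ud r$. Since $\mathcal C$ is a null set, $j_\eta\to0$ locally uniformly as $\eta\to0$. By \eqref{ids},
\[
(\partial_t+c\partial_x)j_\eta(u)=\phi(a/\eta)\,S.
\]
The function $b_t-(cb)_x$ is bounded in $L^\infty_tL^1_x$, so $b^\delta$ is Lipschitz in $(t,x)$ with a constant $C_\delta$ independent of $\eps$. We test $(P^2)_t+(cP^2)_x$ with $j_\eta(u)b^\delta$. By \eqref{source},
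\[
\Big|\iint P^2\phi(a/\eta)\,S\,b^\delta\Big|\leqslant C_\delta\|j_\eta(u)\|_\infty.
\]
Since $|\tanh S-b|\leqslant|Z-\zeta|$, we obtain
\[
\iint P^2\phi(a/\eta)\,S\tanh S\leqslant C_\delta\|j_\eta(u)\|_\infty+\|PS\|_2\left(\|P(b-b^\delta)\|_2+\|P\|_2\|Z-\zeta\|_\infty\right).
\]
Let $\eps$, $\eta$ and $\delta$ tend to zero, in this order. Finally, let $\zeta$ tend uniformly to the limit of $Z^\eps$.
\end{proof}

\subsection{The effect of the noise}

The second lemma shows that $S$ is rarely small on the set where this energy lies. Its proof treats the distance between two waves of opposite families as the time variable of a heat equation.

\begin{lem}[Small values of the opposite invariant]\label{lem:B}
Let $\psi\in C^1_c(\T\times\R;[0,1])$ be supported in $\{q>0\}$, and set $w=(P^\eps)^2\,\psi(x,u^\eps)\,\phi(a^\eps/\kappa)$. Then
\[
\lim_{\kappa\to0}\ \limsup_{\eps\to0}\ \E\iint w\,\one_{\{|S^\eps|\leqslant\kappa\}}=0.
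\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
In this proof the constants are deterministic, and $K=K^\eps_T$. For $\kappa\leqslant1$, \eqref{ids}, \eqref{inter} and \eqref{source} give
\begin{equation}\label{ew}
\sup_t\|w\|_{L^1(\T)}\leqslant CK^2,\qquad\|e\|_1\leqslant CK^4/\kappa,\qquad\text{where }e=w_t+(c^\eps w)_x.
\end{equation}

\textbf{Step 1.} (A supersolution.) Choose $r_0>0$ such that $q>0$ on the closed $r_0$-neighbourhood of $\operatorname{supp}\psi$. There are constants $0<d_1<d_2$ such that $4c_2d_1\leqslant q^\eps\leqslant4c_1d_2$ on that neighbourhood, for all small $\eps$. For $z\geqslant0$, let
\[
U(z,s)=(1+z)^{-\vartheta}\exp\Big(-\frac{s^2}{4d_2(1+z)}\Big),\qquad\vartheta=\frac{d_1}{2d_2}.
\]
For every $d\in[d_1,d_2]$,
\begin{equation}\label{super}
d\,U_{ss}-U_z=U\Big[\frac{d_1-d}{2d_2(1+z)}+\frac{(d-d_2)s^2}{4d_2^2(1+z)^2}\Big]\leqslant0.
\end{equation}
Fix $\lambda\geqslant1$, suppose that $\ell:=2\lambda\kappa^2\leqslant1$, and set
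\[
\Theta(z,s)=U\Big(\frac z{\kappa^2},\frac s\kappa\Big)\,\phi\Big(\frac z{\lambda\kappa^2}\Big).
\]
Then $0\leqslant\Theta\leqslant1$, $|\Theta_s|\leqslant C/\kappa$, and $\Theta=0$ for $z\geqslant\ell$.

\textbf{Step 2.} (It\^o's formula.) We have
\[
\mathrm dS^\eps=(c^\eps S_x^\eps+Y^\eps)\ud t+\sigma^\eps\ud W^\eps,\qquad Y^\eps=a^\eps\big((S^\eps)^2-(R^\eps)^2\big)+F^\eps-G^\eps.
\]
Write $y=x+z$ and consider
\[
\Lambda(t)=\int_\T\int_0^\ell w(t,x)\,\Theta(z,S^\eps(t,y))\ud z\ud x\geqslant0.
\]
The process $w$ is adapted and $C^1$ in time. After an integration by parts in $x$, the two transport terms in $\mathrm d\Lambda$ have the integrand
\[
w\,\big(c^\eps(x)+c^\eps(y)\big)\,\Theta_sS_x^\eps(y)=w\,\big(c^\eps(x)+c^\eps(y)\big)\Big(\frac{\mathrm d}{\mathrm dz}\big[\Theta(z,S^\eps(y))\big]-\Theta_z\Big).
\]
We integrate by parts in $z$ and take expectations. The stochastic integral has mean zero by \eqref{K}. We obtain
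\begin{multline}\label{ito}
\E\iint2c^\eps w\,\Theta(0,S^\eps)\\
\leqslant\E\Lambda(0)+\E\iint\!\int_0^\ell\Big[w\mathcal L+\big(e-w\,c^\eps_x(y)\big)\Theta+w\,\Theta_sY^\eps(y)\Big]\ud z\ud x\ud t,
\end{multline}
where
\[
\mathcal L=\tfrac12q^\eps(y,u^\eps(y))\,\Theta_{ss}-\big(c^\eps(x)+c^\eps(y)\big)\Theta_z.
\]
The left-hand side of \eqref{ito} is at least $C^{-1}\E\iint w\one_{\{|S^\eps|\leqslant\kappa\}}$.

\textbf{Step 3.} (The right-hand side.) By \eqref{ew} and $\int_0^\ell|c_x^\eps(y)|\ud z\leqslant CK\sqrt\ell$, the terms containing $\Lambda(0)$, $e$ and $c_x^\eps$ contribute at most
\[
C\big(\ell+\ell/\kappa+\sqrt\ell\,\big)\leqslant C_\lambda\kappa.
\]

Next, for $0\leqslant z\leqslant\ell$ we have
\begin{equation}\label{near}
z+|u^\eps(y)-u^\eps(x)|\leqslant C_0K\sqrt\lambda\,\kappa.
\end{equation}
On the event $\{C_0K\sqrt\lambda\,\kappa\leqslant r_0\}$, \eqref{super} applies wherever $w\neq0$. Only the derivative of the cut-off then contributes positively to $\mathcal L$, and
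\[
\int_0^\ell\mathcal L\ud z\leqslant\frac C\lambda\int_\lambda^{2\lambda}(1+z)^{-\vartheta}\ud z\leqslant C\lambda^{-\vartheta}.
\]
On the complementary event we use $\int_0^\ell|\mathcal L|\ud z\leqslant C\lambda K^2$ and Markov's inequality. Altogether, $w\mathcal L$ contributes at most $C\lambda^{-\vartheta}+C_\lambda\kappa$.

For the last term, let $\hat Y^\eps=a^\eps(S^2-R^2)+F$, where $R$, $S$ and $F$ are the limit functions. By Proposition~\ref{pro:strong} and \eqref{small}, $\|Y^\eps-\hat Y^\eps\|_1\to0$ a.s. All moments of this quantity are bounded. So, for fixed $\kappa$, we may replace $Y^\eps$ by $\hat Y^\eps$, with an error that vanishes with $\eps$.

If $w(t,x)\neq0$, then $|a^\eps(x)|\leqslant2\kappa$ and $u^\eps(x)$ lies in a fixed compact set. Since $a$ is smooth and bounded, \eqref{near} gives $|a^\eps(y)|\leqslant CK\sqrt\lambda\,\kappa$. Therefore
\[
\int_0^\ell|\Theta_s\hat Y^\eps(y)|\ud z\leqslant C\sqrt\lambda\,K\,\omega_\ell(t),\qquad
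\omega_\ell(t)=\sup_{|I|=\ell}\Big(\|(R,S)(t)\|_{L^2(I)}^2+\|F(t)\|_{L^2(I)}\Big),
\]
where $I$ ranges over intervals. The function $\omega_\ell$ does not depend on $\eps$. It tends to zero with $\ell$ for each $t$, and it is dominated by a random variable with moments of all orders. Hence $\int_0^T\omega_\ell\ud t\to0$ in $L^2(\Omega)$.

We have shown that
\[
\limsup_{\eps\to0}\E\iint w\,\one_{\{|S^\eps|\leqslant\kappa\}}\leqslant C\lambda^{-\vartheta}+C_\lambda\kappa+C_\lambda\Big\|\int_0^T\omega_\ell\ud t\Big\|_{L^2(\Omega)}.
\]
Let $\kappa\to0$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diss}, case (b)]
Let $\psi$ and $w$ be as in Lemma~\ref{lem:B}. For $2\eta\leqslant\kappa$,
\[
(P^\eps)^2\psi\,\phi(a^\eps/\eta)\leqslant w\,\one_{\{|S^\eps|\leqslant\kappa\}}+\frac{(P^\eps)^2\phi(a^\eps/\eta)\,S^\eps\tanh S^\eps}{\kappa\tanh\kappa}.
\]
We integrate, let $\eps\to0$, and then let $\eta\to0$. By Lemma~\ref{lem:A}, a.s.,
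\[
\int_{\{t\leqslant T,\ a=0\}}\psi(x,u)\ud\mu\leqslant\liminf_{\eps\to0}\iint w\,\one_{\{|S^\eps|\leqslant\kappa\}}.
\]
By Fatou's lemma and Lemma~\ref{lem:B}, the left-hand side vanishes a.s. Using countably many $\psi$ and $T$, we see that $\mu$ gives no mass to $\{a=0,\ q(x,u)>0\}$.

By hypothesis, the set $\{a=0,\ q(x,u)=0\}$ is contained in $\R_+\times\mathcal N$ for a null set $\mathcal N\subset\T$. By \eqref{flux} with constant curves, the $x$-marginal of $\mu$ on $[0,T]\times\T$ has a bounded density, so this set has no mass either. Hence $\mu(\{a=0\})=0$, and likewise $\nu(\{a=0\})=0$.

Since $\fm\leqslant\mu+\nu$ is carried by $\{a=0\}$, we conclude that $\fm=0$. Then \eqref{EIm} gives \eqref{EI} for almost every $t_1$, and \eqref{RC} follows as in Step~2 of the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} F.~Ben Belgacem and P.-E.~Jabin. Compactness for nonlinear continuity equations. \emph{J. Funct. Anal.} 264 (2013).

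\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang. Unique conservative solutions to a variational wave equation. \emph{Arch. Ration. Mech. Anal.} 217 (2015).

\bibitem{BH} A.~Bressan and T.~Huang. Representation of dissipative solutions to a nonlinear variational wave equation. \emph{Commun. Math. Sci.} 14 (2016).

\bibitem{BZ} A.~Bressan and Y.~Zheng. Conservative solutions to a nonlinear variational wave equation. \emph{Comm. Math. Phys.} 266 (2006).

\bibitem{CDL} G.~Crippa and C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008).

\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Physica D} 240 (2011).

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).

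\bibitem{Evans} L.~C.~Evans. \emph{Weak Convergence Methods for Nonlinear Partial Differential Equations}. CBMS 74, American Mathematical Society, 1990.

\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng. Singularities of a variational wave equation. \emph{J. Differential Equations} 129 (1996).

\bibitem{GV1} B.~Guelmame and J.~Vovelle. Global dissipative martingale solutions to the variational wave equation with stochastic forcing. arXiv:2403.03034.

\bibitem{GV2} B.~Guelmame and J.~Vovelle. A Smoluchowski--Kramers approximation for the stochastic variational wave equation. arXiv:2511.13567.

\bibitem{HR} H.~Holden and X.~Raynaud. Global semigroup of conservative solutions of the nonlinear variational wave equation. \emph{Arch. Ration. Mech. Anal.} 201 (2011).

\bibitem{HS} J.~K.~Hunter and R.~Saxton. Dynamics of director fields. \emph{SIAM J. Appl. Math.} 51 (1991).

\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.} 58 (1975).

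\bibitem{Majda} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{Pang} P.~H.~C.~Pang. The viscous variational wave equation with transport noise. arXiv:2402.19386.

\bibitem{Stein} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{ZZ03} P.~Zhang and Y.~Zheng. Weak solutions to a nonlinear variational wave equation. \emph{Arch. Ration. Mech. Anal.} 166 (2003).

\bibitem{ZZ05} P.~Zhang and Y.~Zheng. Weak solutions to a nonlinear variational wave equation with general data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005).

\end{thebibliography}

\end{document}
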